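\documentclass{amsart}

\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GH}{\text{\rm GH}}
\newcommand{\sub}{\subset}

\title{Stability of tight spans and trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lang, Pav\'on, and Z\"ust showed that passing to injective hulls, or tight
spans, at most doubles the Gromov--Hausdorff distance of two metric spaces.
We obtain this from one explicit correspondence: two points are related if
the difference of their distance functions has small oscillation. The
argument also gives a finer optimal bound, in which the factor two disappears
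for one-sided perturbations. In addition, we shorten the proof of the
companion estimate for metric trees.
\end{abstract}

\maketitle


\section{Introduction}

The aim of this note is to give a short proof of the stability theorem of
Lang, Pav\'on, and Z\"ust~\cite{LPZ} for injective hulls. A metric space $Y$
is {\em injective} if every $1$-Lipschitz map from a subset of a metric space
into $Y$ has a $1$-Lipschitz extension to the whole space. Isbell~\cite{Isb}
found that every metric space $A$ lies in a smallest injective space $\E A$,
its injective hull, which Dress~\cite{Dre} rediscovered under the name tight
span; see~\cite{L} for an account. Improving an estimate of Moezzi~\cite{Moe}
with constant eight, it was shown in~\cite{LPZ} that the Gromov--Hausdorff
distance satisfies
\begin{equation}\label{eq:main}
d_\GH(\E A,\E B) \le 2\,d_\GH(A,B)
\end{equation}
for arbitrary metric spaces $A,B$. The constant is optimal in general, and it
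can be replaced by one when both hulls are metric trees. All three assertions
are proved below.

The original proof of~\eqref{eq:main} enlarges a correspondence between $A$
and $B$ one pair at a time. Each step uses the injectivity of both hulls, two
applications of Zorn's lemma produce a relation between nets, and this is
finally thickened to a correspondence. The shortest earlier proof that I know
is the solution of an exercise in Petrunin's lectures~\cite{Pet}, which I
describe from memory. One places $A$ and $B$ in a common space $U$, forms a
third hull $\E U$, extends the two inclusions to isometric embeddings of
$\E A$ and $\E B$ into $\E U$, and then compares extremal functions on~$U$.

The present proof requires neither a stepwise extension nor a third hull and
embeddings into it. It rests on the remark that the distance of two points of
$\E A$ is half the oscillation of the difference of their distance functions
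on~$A$, so that additive constants may be ignored. Given a correspondence of
distortion $2\alpha$ and a point $x \in \E A$, the opening step of the proof
of~\cite[Proposition~2.1]{LPZ} finds a point $y \in \E B$ with
\[
-3\alpha \le |yb| - |xa| \le \alpha
\]
for all related $a \in A$ and $b \in B$. Since only the length $4\alpha$ of
this interval matters, nothing more has to be constructed. The oscillation is
familiar in tropical geometry as Hilbert's projective metric, and it is used
in~\cite{JohK} to realize finite metric spaces. I have not seen it applied
to~\eqref{eq:main}.

The same lines prove a little more. If a correspondence between $A$ and $B$
decreases distances by at most $s$ and increases them by at most $t$, then
\begin{equation}\label{eq:fine}
d_\GH(\E A,\E B) \le \frac{s+t}{2},
\end{equation}
and this is optimal for all $s,t \ge 0$. For instance, if $B$ arises from $A$
by rounding all distances up to multiples of $\eps$, then the hulls are at
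distance at most $\eps/2$, whereas the same correspondence inserted
in~\eqref{eq:main} gives only~$\eps$. For trees we keep the scheme
of~\cite{LPZ}, including Zorn's lemma, but find each new point by a single
intersection of balls.


\section{Extension of correspondences}

All metric spaces are non-empty, and $|xx'|$ stands for the distance of $x$
and $x'$. The {\em distortion} $\dis(R)$ of a relation $R \sub X \times Y$ is
the supremum of $\bigl| |xx'| - |yy'| \bigr|$ over all
$(x,y),(x',y') \in R$. We call $R$ a {\em correspondence} between $X$ and $Y$
if its projections $\pi_X(R)$ and $\pi_Y(R)$ are all of $X$ and $Y$.
Following~\cite{LPZ}, we say that $A \sub X$ {\em spans} $X$ if
\begin{equation}\label{eq:span}
|xx'| = \sup_{a \in A} \bigl( |xa| - |x'a| \bigr)
\quad \text{for all $x,x' \in X$.}
\end{equation}
The model case is $X = \E A$; see Section~3. Injectivity will be used in the
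equivalent form of {\em hyperconvexity}~\cite{AroP}: whenever points
$y_i \in Y$ and real numbers $r_i$ satisfy $r_i + r_j \ge |y_iy_j|$ for all
$i,j$ in some index set, there is a $y \in Y$ with $|yy_i| \le r_i$ for
all~$i$. Finally, the {\em oscillation} $\osc(u) := \sup u - \inf u$ is a
seminorm on the bounded real functions on any non-empty set.

\begin{Prop}\label{Prop:injective}
Let $X,Y$ be injective metric spaces spanned by $A,B$, respectively. Let $R$
be a correspondence between $A$ and $B$, and let $s,t \ge 0$ be such that
\[
|aa'| - s \le |bb'| \le |aa'| + t
\quad \text{for all $(a,b),(a',b') \in R$.}
\]
Then $R$ extends to a correspondence $S$ between $X$ and $Y$ with
$\dis(S) \le s+t$.
\end{Prop}

\begin{proof}
For $x \in X$ and $y \in Y$, define $u_{xy} \colon R \to \R$ by
$u_{xy}(a,b) := |yb| - |xa|$, and put
\[
S := \bigl\{ (x,y) \in X \times Y : \osc(u_{xy}) \le s+t \bigr\}.
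\]
By assumption, $R \sub S$.

Let $(x,y),(x',y') \in S$. By~\eqref{eq:span}, the function
$(a,b) \mapsto |xa| - |x'a|$ on $R$ has supremum $|xx'|$ and infimum $-|xx'|$,
hence oscillation $2|xx'|$. Likewise, $(a,b) \mapsto |yb| - |y'b|$ has
oscillation $2|yy'|$. These two functions differ by $u_{xy} - u_{x'y'}$, so
\[
2\bigl| |xx'| - |yy'| \bigr| \le \osc(u_{xy} - u_{x'y'}) \le 2(s+t).
\]

Now let $x \in X$. For $(a,b),(a',b') \in R$ we have
$|xa| + |xa'| + t \ge |bb'|$, so hyperconvexity gives a $y \in Y$ with
$|yb| \le |xa| + t/2$ for all $(a,b) \in R$. Then, by~\eqref{eq:span},
\[
|xa| = \sup_{(a',b') \in R} \bigl( |aa'| - |xa'| \bigr)
\le \sup_{(a',b') \in R} \bigl( |bb'| + s - |yb'| + t/2 \bigr)
\le |yb| + s + t/2.
\]
Thus $-s - t/2 \le u_{xy} \le t/2$, and $(x,y) \in S$. Interchanging $X$ with
$Y$ and $s$ with $t$, we see that every $y \in Y$ has a partner as well.
\end{proof}

We turn to trees. A {\em metric tree} is a geodesic metric space in which all
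geodesic triangles are tripods. In particular, two points $x,x'$ are joined by
a unique segment $xx'$, and $xx' \sub xz \cup zx'$ for every point~$z$. The
next result is the one-point step behind~\cite[Proposition~2.2]{LPZ}, here
without a spanning hypothesis.

\begin{Prop}\label{Prop:tree}
Let $X$ be a metric tree and $Y$ an injective metric space, and let
$R \sub X \times Y$ satisfy $\dis(R) \le \eps < \infty$. If $x \in X$ lies on
a segment with endpoints in $\pi_X(R)$, then
$\dis(R \cup \{(x,y)\}) \le \eps$ for some $y \in Y$.
\end{Prop}

\begin{proof}
Write $R = \{(x_k,y_k)\}_{k \in I}$ and $r_k := |xx_k|$, so that
$|y_ky_l| \le r_k + r_l + \eps$ for all $k,l$. We seek a point $y$ with
$r_k - \eps \le |yy_k| \le r_k + \eps$ for all~$k$. Call two indices $i,j$
(possibly equal) {\em opposite} if $x \in x_ix_j$, that is,
$|x_ix_j| = r_i + r_j$. Such a pair exists. For any such pair, every index is
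opposite to $i$ or to $j$, because $X$ is a tree.

Suppose that $|y_iy_j| \le r_i + r_j$ for some opposite pair $i,j$. By
hyperconvexity, there is a $y$ with $|yy_i| \le r_i$, $|yy_j| \le r_j$, and
$|yy_k| \le r_k + \eps$ for all~$k$. Given $k$, pick $l \in \{i,j\}$ opposite
to it. Then
\[
|yy_k| \ge |y_ky_l| - |yy_l| \ge (r_k + r_l - \eps) - r_l = r_k - \eps.
\]
If there is no such pair, take any $y$ with $|yy_k| \le r_k + \eps$ for
all~$k$. Given $k$, pick any $l$ opposite to it. Then
\[
|yy_k| \ge |y_ky_l| - |yy_l| > (r_k + r_l) - (r_l + \eps) = r_k - \eps.
\qedhere
\]
\end{proof}


\section{Estimates for the Gromov--Hausdorff distance}

For arbitrary metric spaces $X,Y$, the Gromov--Hausdorff distance is given by
\[
d_\GH(X,Y) = \frac12 \inf_R \dis(R) \in [0,\infty],
\]
where $R$ ranges over the correspondences between $X$ and
$Y$~\cite[Theorem~7.3.25]{BurBI}. It obeys the triangle inequality and does
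not change when a space is replaced by a dense subset. The following two
statements are Theorems~3.1 and~3.2 of~\cite{LPZ}. In both proofs we may
assume that $d_\GH(A,B)$ is finite.

\begin{Thm}\label{Thm:injective}
If $X,Y$ are injective metric spaces spanned by $A,B$, respectively, then
\[
d_\GH(X,Y) \le 2\,d_\GH(A,B).
\]
\end{Thm}

\begin{proof}
For every correspondence $R$ between $A$ and $B$ of finite distortion,
Proposition~\ref{Prop:injective} with $s = t = \dis(R)$ gives
$d_\GH(X,Y) \le \dis(R)$. Take the infimum over~$R$.
\end{proof}

\begin{Thm}\label{Thm:tree}
If $X,Y$ are metric trees spanned by $A,B$, respectively, then
\[
d_\GH(X,Y) \le d_\GH(A,B).
\]
\end{Thm}

\begin{proof}
The completion of a metric tree is a metric tree~\cite{Chi}, and complete
metric trees are injective~\cite{Kir}. As both sides of~\eqref{eq:span} are
Lipschitz in $x$ and $x'$, spanning passes to the completion. So we may take
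$X$ and $Y$ to be injective.

Let $R$ be a correspondence between $A$ and $B$ with $\eps := \dis(R) <
\infty$. By Zorn's lemma, $R$ lies in a maximal relation $S \sub X \times Y$
of distortion at most~$\eps$. By Proposition~\ref{Prop:tree}, $\pi_X(S)$
contains every segment $aa'$ with $a,a' \in A$. The distance from a point
$x \in X$ to $aa'$ equals $\frac12(|ax| + |xa'| - |aa'|)$, and for fixed $a$
the infimum of this over $a' \in A$ is zero by~\eqref{eq:span}. Hence
$\pi_X(S)$ is dense in $X$. Symmetrically, $\pi_Y(S)$ is dense in $Y$.
Therefore $d_\GH(X,Y) \le \eps/2$, and we take the infimum over~$R$.
\end{proof}

It remains to see that these results apply to hulls. By definition, $\E A$
consists of the functions $f \colon A \to \R$ with
\[
f(a) = \sup_{a' \in A} \bigl( |aa'| - f(a') \bigr)
\quad \text{for all $a \in A$.}
\]
With the distance $\|f - g\|_\infty$ it is an injective metric
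space~\cite{Isb}, and $A$ is embedded isometrically by $a \mapsto d_a$, where
$d_a(a') := |aa'|$. We recall the standard reason why $A$ spans $\E A$
(compare~\cite{Dre} and~\cite[Proposition~3.3]{LPZ}). For $f,g \in \E A$,
\[
\sup_{a \in A} \bigl( f(a) - g(a) \bigr)
= \sup_{a,a' \in A} \bigl( |aa'| - f(a') - g(a) \bigr).
\]
The right side is symmetric in $f$ and $g$, so the left side equals
$\|f - g\|_\infty$. In particular,
$\|d_a - f\|_\infty = \sup_{a'}(|aa'| - f(a')) = f(a)$, and thus the identity
$\|f - g\|_\infty = \sup_a (f(a) - g(a))$ is precisely~\eqref{eq:span}.

Consequently, Theorem~\ref{Thm:injective} yields~\eqref{eq:main},
Proposition~\ref{Prop:injective} yields~\eqref{eq:fine}, and
Theorem~\ref{Thm:tree} removes the factor two when both hulls are trees.
Moreover, Proposition~\ref{Prop:injective} with $B = A$ and $s = t = 0$ shows
that every injective space spanned by $A$ is isometric to $\E A$.

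We close with the optimality of~\eqref{eq:main} and~\eqref{eq:fine}. For
$s = t = 2$, the spaces and the zigzag below come
from~\cite[Example~3.4]{LPZ}.

\begin{Expl}
Fix $s,t \ge 0$ with $h := s + t > 0$, and an integer $n \ge 1$. Let $X$ be
the rectangle $[0,nh] \times [0,h]$ with the $l_1$ metric. It is injective,
being a $1$-Lipschitz retract of the $l_1$ plane, which is isometric to the
$l_\infty$ plane. The set $A$ of its corners $a_1 = (0,0)$, $a_2 = (0,h)$,
$a_3 = (nh,0)$, $a_4 = (nh,h)$ spans $X$. Let $Y$ be the tree formed by a
segment of length $nh$ and four edges of length $t/2$, two with tips
$b_1,b_2$ attached at one end and two with tips $b_3,b_4$ at the other. The set
$B$ of tips spans $Y$. Thus $X$ and $Y$ are isometric to $\E A$ and $\E B$.
Relating $a_i$ to $b_i$ turns the distances $h$, $nh$, $nh + h$ into $t$,
$nh + t$, $nh + t$, so each of them changes by $-s$ or by~$t$.

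For $k = 0,\dots,n$, put $z_k := (kh,0)$ if $k$ is even and $z_k := (kh,h)$ if
$k$ is odd. These points have mutual distances at least $2h$. Given a
correspondence $S$ between $X$ and $Y$, choose a partner for each $z_k$. The
partners have mutual distances at least $2h - \dis(S)$, and they all lie on the
path from $b_1$ via $b_2$ and $b_3$ to $b_4$, which covers $Y$ and has length
$nh + 3t$. Ordering them along this path, we get
$n(2h - \dis(S)) \le nh + 3t$. Hence
\[
d_\GH(\E A,\E B) \ge \frac{s+t}{2} - \frac{3t}{2n}.
\]
As $n$ is arbitrary, \eqref{eq:fine} cannot be improved. For $s = t = 2$ we
have $d_\GH(A,B) \le 1$ and $d_\GH(\E A,\E B) \ge 2 - 3/n$, so no constant
smaller than two works in~\eqref{eq:main}.
\end{Expl}


\end{document}
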